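\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{times}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Art}{\mathrm{Art}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Der}{\mathrm{D}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\tg}{\mathfrak{t}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\rA}{\mathrm{A}}
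\newcommand{\rB}{\mathrm{B}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Corollary}[theorem]{Corollary}
\newtheorem{Lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem{Remark}[theorem]{Remark}
\begin{document}

\title{Derived Galois deformation rings and Koszul complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galatius and Venkatesh identified the homotopy ring of a derived Galois deformation ring with the $\Tor$-algebra of the Calegari--Geraghty method. Their proof patches derived deformation rings at Taylor--Wiles level.

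We give a short proof in which no derived ring is attached to the auxiliary primes. A deformation functor with tangent cohomology in degrees $0$ and $1$ is represented by the Koszul complex of \emph{any} presentation of its usual deformation ring with the expected number of relations. Ordinary patching supplies such a presentation, and the $\Tor$-algebra is its Koszul homology.
\end{abstract}

\maketitle

{\small \tableofcontents}

\section{Introduction}

\subsection{}
Let $\rho$ be the Galois representation, over a finite field $k$, attached to a maximal ideal $\fm$ of the Hecke algebra of an arithmetic manifold $Y_0$. Let $\rR_S$ be its crystalline deformation ring, and put $W=W(k)$. Under suitable hypotheses the Taylor--Wiles method, as extended by Calegari and Geraghty \cite{CG}, produces a map of power series rings
$$\iota:\ \rS_\infty=W[[X_1,\dots,X_s]]\longrightarrow \rR_\infty=W[[x_1,\dots,x_{s-\delta}]]$$
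such that
\begin{equation}\label{classical}
\rR_S\cong \rR_\infty\otimes_{\rS_\infty}W.
\end{equation}
It also makes $H_*(Y_0,W)_{\fm}$ a free module over $\Tor_*^{\rS_\infty}(\rR_\infty,W)$. Galatius and Venkatesh gave this algebra an intrinsic meaning. They defined a pro-simplicial ring $\cR_S$ with $\pi_0\cR_S=\rR_S$, and proved the following \cite[Theorem 14.1 and \S 1.4]{GV}.

\begin{quote}
\emph{Main theorem.} There is an isomorphism of graded rings
$$\pi_*\cR_S\cong\Tor_*^{\rS_\infty}(\rR_\infty,W).$$
The action of $\rR_S$ on $H_*(Y_0,W)_{\fm}$ extends to a free graded action of $\pi_*\cR_S$, and $\pi_j\cR_S\neq0$ exactly when $0\le j\le\delta$.
\end{quote}

The purpose of this paper is to show that the theorem follows quickly from its degree zero part \eqref{classical}. The precise statement is Theorem \ref{main}. It has no hypotheses beyond those used in \cite{GV}, allows congruences between eigenforms, and applies to every choice of the rings $\rS_\infty\to\rR_\infty$.

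\subsection{Outline of the argument}\label{outline}
We read \eqref{classical} as a presentation of $\rR_S$, with $s-\delta$ generators and the $s$ relations $f_i=\iota(X_i)$. The $\Tor$-algebra is the Koszul homology of these relations. On the other side, the tangent cohomology $\tg^i$ of $\cR_S$ lies in degrees $0$ and $1$ and has Euler characteristic $-\delta$. So it is enough to prove the following statement (Theorem \ref{koszul}), which involves no arithmetic.

\begin{quote}
Let $\cF$ be a derived deformation functor with tangent cohomology in degrees $0$ and $1$ only. Present its usual deformation ring as $\rR=W[[x_1,\dots,x_g]]/(f_1,\dots,f_s)$, in any way such that $g-s=\dim\tg^0\cF-\dim\tg^1\cF$. Then $\cF$ is represented by the derived quotient $\cK$ of $W[[x_1,\dots,x_g]]$ by the $f_i$.
\end{quote}

Here is the idea. Suppose that $m$ of the relations generate the ideal minimally. These account for a subspace of codimension $s-m$ in the obstruction space $\tg^1\cF$. The other $s-m$ relations are redundant, so they give classes in $\pi_1\cK$. We pair these with a basis of a complementary subspace. This gives a point of $\cF$ with values in $\rR\oplus k^{s-m}[1]$. The point lifts to $\cK$, because all the obstructions lie in $\tg^i\cF$ with $i\geq2$. Any such lift is universal.

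\subsection{Comparison with earlier work}
The proof in \cite[\S\S 8, 11, 12, 14]{GV} introduces global and local derived deformation rings for each set of Taylor--Wiles primes. It recovers $\cR_S$ from them by derived descent, and maps $\cR_S$ to derived tensor products of Artinian quotients while controlling the tangent maps. These maps are then patched, in a second limit process that follows the classical one. Cai \cite{Cai} extended this argument to more general local conditions, and Tilouine and Urban \cite{TU} build on his result. Molin \cite{Molin} has recently used the same strategy in characteristic zero. None of these steps occurs below. We also do not need Lurie's derived Schlessinger criterion, since the representing ring is written down, or the chain-level construction of the tangent complex.

Theorem \ref{koszul} is close to two known principles. One is that a quasi-smooth derived scheme is locally a derived zero locus; see \cite[Proposition 2.1.10]{AG}, and \cite[\S 1.4]{GV} for the case of $\cR_S$. The other is that the Koszul complex of a Cohen presentation is essentially independent of the presentation; see Pollitz \cite{Pollitz}. What we add is a direct proof for functors, and the observation that it makes derived patching unnecessary. The last step of that proof, surjectivity on $\tg^1$ followed by a dimension count, is borrowed from \cite[\S 12]{GV}. Lemma \ref{mazur} is Mazur's argument for bounding the number of relations \cite[\S 1.6]{Mazur}.

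\subsection{Plan of the paper}
\S\ref{sec:functors} proves the standard facts about deformation functors that we use (cf.\ \cite[\S 6.2]{Lurie}, \cite[\S\S 2--3]{GV}).

\S\ref{sec:koszul} proves the statement of \S\ref{outline}.

\S\ref{sec:galois} recalls the Galois deformation functor of \cite{GV} and computes its tangent cohomology.

\S\ref{sec:TW} describes the rings $\rS_\infty$ and $\rR_\infty$ and proves \eqref{classical}. This material is classical, and is included so that the whole argument can be seen.

\S\ref{sec:main} proves the main theorem. A reader who knows \cite{GV} needs only \S\ref{sec:koszul} and \S\ref{sec:main}.

\section{Formally cohesive functors}\label{sec:functors}

\subsection{Conventions}
Fix a finite field $k$ of characteristic $p$, and put $W=W(k)$. All rings are commutative. We work in the $\infty$-categories of simplicial rings and of spaces, so mapping spaces, fibres, fibre products and colimits are meant in the homotopical sense. Roman letters denote usual rings.

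Let $\Art_k$ be the category of simplicial rings $\cA\to k$ such that $\pi_*\cA$ is finite and $\pi_0\cA$ is local with residue field $k$. We write $\Map$ for the space of ring maps over $k$. For a vector space $V$, let $V[n]$ be the simplicial vector space that corresponds under Dold--Kan to $V$ in degree $n$. Let $k\oplus V[n]$ be the trivial square-zero extension.

A functor $\cF$ from $\Art_k$ to spaces is \emph{formally cohesive} if $\cF(k)$ is contractible and
$$\cF(\cB\times_{\cD}\cC)\xrightarrow{\ \sim\ }\cF(\cB)\times_{\cF(\cD)}\cF(\cC)$$
whenever $\cB\to\cD$ and $\cC\to\cD$ are surjective on $\pi_0$. The functor $\Map(\cB,-)$ is formally cohesive for any simplicial ring $\cB$ over $k$. The property is preserved by fibre products and by filtered colimits of functors.

For such an $\cF$ we have $\cF(k\oplus k[n])\simeq\Omega\cF(k\oplus k[n+1])$, with base points given by $\cF(k)$. The \emph{tangent cohomology} is
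$$\tg^i\cF=\pi_{n-i}\cF(k\oplus k[n])\qquad(i\in\Z,\ n\ge\max(i,0)).$$
It is a $k$-vector space, naturally in $\cF$, because $V\mapsto\pi_{n-i}\cF(k\oplus V[n])$ preserves finite products. A fibre product $\cF=\cF_1\times_{\cF_3}\cF_2$ has a Mayer--Vietoris sequence
\begin{equation}\label{MV}
\cdots\to\tg^i\cF\to\tg^i\cF_1\oplus\tg^i\cF_2\to\tg^i\cF_3\to\tg^{i+1}\cF\to\cdots.
\end{equation}
We need this only as a sequence of abelian groups, since dimensions over $k$ can be read off from orders.

A pro-object $\cR=(\cR_\alpha)$ of $\Art_k$ \emph{represents} $\cF$ if $\cF\simeq\colim_\alpha\Map(\cR_\alpha,-)$. As in \cite{GV}, we put $\pi_*\cR=\varprojlim\pi_*\cR_\alpha$. This graded ring depends only on $\cF$. Indeed, by Yoneda's lemma, $\pi_0\cF$ determines $\cR$ as a pro-object of the homotopy category.

\subsection{Elementary extensions}
An \emph{elementary extension of degree $i\geq 0$} is a morphism $\cB'\to\cB$ in $\Art_k$ obtained by pulling back $k\to k\oplus k[i+1]$ along a map $\cB\to k\oplus k[i+1]$. Its fibre is $k[i]$. For formally cohesive $\cF$ it gives a fibre sequence
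\begin{equation}\label{fibre}
\cF(\cB')\longrightarrow\cF(\cB)\longrightarrow\cF(k\oplus k[i+1]).
\end{equation}

\begin{Lemma}\label{bottom}
Let $n\geq1$. Let $\cC$ be a simplicial $k$-algebra with $\pi_0\cC=k$, $\pi_n\cC=V$, and $\pi_l\cC=0$ for $0<l<n$. Then there is a $k$-algebra map $\cC\to k\oplus V[n]$ inducing the identity on $\pi_n$.
\end{Lemma}

\begin{proof}
Choose a linear map $V[n]\to\cC$ inducing the identity on $\pi_n$. We get algebra maps
$$\cC\longleftarrow\Sym_kV[n]\longrightarrow k\oplus V[n].$$
It is enough to show that both are bijective on $\pi_l$ for $l\le n$, for then $k\oplus V[n]$ is the Postnikov truncation $\tau_{\le n}\cC$. So we must see that $\pi_l\Sym^rV[n]=0$ for $r\geq2$ and $l\le n$.

This simplicial vector space is zero in simplicial degrees below $n$. Its $\pi_n$ is spanned by products of an $n$-simplex of $V[n]$ with one of $\Sym^{r-1}V[n]$. Regarded as a map from $S^n$, such a product factors through the diagonal $S^n\to S^n\wedge S^n$, which is null-homotopic.
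\end{proof}

\begin{Lemma}\label{devissage}
Let $\cA\to\cB$ be a morphism in $\Art_k$ that is surjective on $\pi_0$, with fibre $J$. Then it is a finite composite of elementary extensions, each of a degree $i$ such that $\pi_iJ\neq0$.
\end{Lemma}

\begin{proof}
We use induction on the order of $\pi_*J$. If $\pi_*J=0$ the map is an equivalence. Otherwise let $i$ be least with $\pi_iJ\ne0$, and choose a $\pi_0\cA$-linear surjection $\lambda:\pi_iJ\to k$.

Put $\cC=\cB\Lotimes_{\cA}k$. Then $\pi_0\cC=k$, and the fibre of $k\to\cC$ is $J\Lotimes_{\cA}k$. Hence the first nonzero homotopy group of $\cC$ in positive degree is $\pi_{i+1}\cC=\pi_iJ\otimes_{\pi_0\cA}k$. By Lemma \ref{bottom}, $\lambda$ is induced by a $k$-algebra map $\cC\to k\oplus k[i+1]$. We obtain a factorization
$$\cA\longrightarrow\cB'=\cB\times_{k\oplus k[i+1]}k\longrightarrow\cB.$$
The fibre of $\cA\to\cB'$ is the fibre of a map $J\to k[i]$ that induces $\lambda$. So its homotopy groups are those of $J$, with $\pi_iJ$ replaced by $\ker\lambda$. Since $\lambda$ is surjective, $\cA\to\cB'$ is surjective on $\pi_0$, and the inductive hypothesis applies to it.
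\end{proof}

\begin{Corollary}\label{formal}
Let $\cF$ and $\cF'$ be formally cohesive.
\begin{itemize}
\item[(i)] If every $\tg^i\cF$ is finite, then every $\pi_0\cF(\cA)$ is finite.
\item[(ii)] Let $\cA\to\cB$ and $J$ be as in Lemma \ref{devissage}. If $\tg^{i+1}\cF=0$ whenever $\pi_iJ\ne0$, then $\pi_0\cF(\cA)\to\pi_0\cF(\cB)$ is surjective.
\item[(iii)] A map $\cF'\to\cF$ that is bijective on every $\tg^i$ is an equivalence.
\end{itemize}
\end{Corollary}

\begin{proof}
In \eqref{fibre}, a class in $\pi_0\cF(\cB)$ lifts to $\pi_0\cF(\cB')$ exactly when its image in $\tg^{i+1}\cF$ vanishes. Its lifts then form one orbit of $\tg^i\cF$. So (i) and (ii) follow from Lemma \ref{devissage}, applied to $\cA\to k$ and to $\cA\to\cB$ respectively.

In (iii), the map at $k\oplus k[n+1]$ is bijective on homotopy groups at the base point. Taking loops, it is an equivalence at $k\oplus k[n]$, for every $n$. Now factor $\cA\to k$ into elementary extensions and use \eqref{fibre}.
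\end{proof}

\section{Representability by a Koszul complex}\label{sec:koszul}

In this section $\rP=W[[x_1,\dots,x_g]]$, with maximal ideal $\fn$, and $\rR=\rP/I$ for an ideal $I\subset\fn$. For $j\geq1$ put
$$\fa_j=(p^j,x_1^j,\dots,x_g^j),\qquad\rP_j=\rP/\fa_j,\qquad\rR_j=\rP/(I+\fa_j).$$
Let $h_{\rR}=\colim_j\Map(\rR_j,-)$. Taking $I=0$ defines $h_{\rP}$.

\subsection{Relations and obstructions}
For a usual ring $\rB$ over $k$, the group $\tg^i\Map(\rB,-)$ is the Andr\'e--Quillen cohomology $\Der^i_{\Z}(\rB,k)$, which is zero for $i<0$. We use the following properties of these groups \cite{Quillen}. They satisfy flat base change and have a transitivity exact sequence. They vanish in positive degrees for smooth algebras, and in all degrees for \'etale ones. For a quotient $\rA\to\rA/J$ one has
$$\Der^0_{\rA}(\rA/J,k)=0,\qquad\Der^1_{\rA}(\rA/J,k)=\Hom_{\rA}(J,k),$$
and the higher groups vanish if $J$ is generated by a regular sequence.

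\begin{Lemma}\label{AQ}
We have $\tg^0h_{\rP}=k^g$, and $\tg^ih_{\rP}=0$ for $i\neq0$. There is an exact sequence
$$0\to\tg^0h_{\rR}\to k^g\to\Hom_{\rP}(I,k)\to\tg^1h_{\rR}\to0.$$
\end{Lemma}

\begin{proof}
Base change, and transitivity for $\F_p\to\rP/p\to k$, give
$$\Der^i_{\Z}(\rP,k)=\Der^i_{\F_p}(\rP/p,k)=\Der^{i+1}_{\rP/p}(k,k).$$
This is $k^g$ for $i=0$ and zero otherwise. So transitivity for $\Z\to\rP\to\rR_j$ gives an exact sequence
$$0\to\Der^0_{\Z}(\rR_j,k)\to k^g\to\Hom_{\rP}(I+\fa_j,k)\to\Der^1_{\Z}(\rR_j,k)\to0.$$
It also gives $\Der^i_{\Z}(\rP_j,k)=\Der^i_{\rP}(\rP_j,k)=0$ for $i\geq2$.

It remains to see that $\varinjlim_j\Hom_{\rP}(I+\fa_j,k)\to\Hom_{\rP}(I,k)$ is bijective. It is injective because $\fa_{j+1}\subset\fn\fa_j$. It is surjective because $I\cap\fa_j\subset\fn I$ for large $j$ by Artin--Rees, so that a homomorphism $I\to k$ extends by zero on $\fa_j$.
\end{proof}

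We say that a formally cohesive functor $\cF$ has \emph{underlying ring} $\rR$ if we are given bijections $\pi_0\cF(\rA)\cong\Hom(\rR,\rA)$, natural in the usual rings $\rA\in\Art_k$. Let $u_j\in\pi_0\cF(\rR_j)$ correspond to the projection $\rR\to\rR_j$. These classes define a linear map
$$u:\tg^1h_{\rR}\longrightarrow\tg^1\cF,\qquad\big(\theta:\rR_j\to k\oplus k[1]\big)\longmapsto\theta_*u_j.$$

\begin{Lemma}\label{mazur}
The map $u$ is injective.
\end{Lemma}

\begin{proof}
Suppose $\theta_*u_j=0$, and let $\rE\to\rR_j$ be the elementary extension defined by $\theta$. It has degree $0$, so $\rE$ is a usual ring. By \eqref{fibre}, $u_j$ lifts to $\pi_0\cF(\rE)=\Hom(\rR,\rE)$. Thus $\rR_l\to\rR_j$ factors through $\rE$ for large $l$. As $\theta$ is null-homotopic on $\rE$, it is null-homotopic on $\rR_l$.
\end{proof}

\subsection{The representing ring}
Suppose that $I=(f_1,\dots,f_s)$. For a $\rP$-algebra $\rA$, let $H_*(f;\rA)$ be the homology algebra of the Koszul complex $\wedge^*(\rA e_1\oplus\dots\oplus\rA e_s)$, with $de_i=f_i$. Put
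$$\cK_j=\rP_j\Lotimes_{\Z[y_1,\dots,y_s]}\Z,$$
where $y_i$ maps to $f_i$ in $\rP_j$ and to $0$ in $\Z$. The Koszul complex on the $y_i$ is a differential graded algebra resolution of $\Z$. Therefore
\begin{equation}\label{piK}
\pi_*\cK_j=\Tor_*^{\Z[y]}(\rP_j,\Z)=H_*(f;\rP_j)
\end{equation}
as graded rings. In particular $(\cK_j)$ is a tower in $\Art_k$, with $\pi_0\cK_j=\rR_j$.

\begin{theorem}\label{koszul}
Let $\cF$ be formally cohesive, with underlying ring
$$\rR=W[[x_1,\dots,x_g]]/(f_1,\dots,f_s).$$
Suppose that $b_i=\dim\tg^i\cF$ is finite for $i=0,1$ and zero otherwise, and that
$$b_0-b_1=g-s.$$
Then the tower $(\cK_j)$ represents $\cF$, compatibly with the identification of the underlying ring. Hence every pro-object $\cR$ representing $\cF$ satisfies $\pi_*\cR\cong H_*(f;\rP)$, as graded $\rR$-algebras.
\end{theorem}

\begin{proof}
Put $\cZ=\colim_j\Map(\cK_j,-)$. Renumber the $f_i$ so that $f_1,\dots,f_m$ generate $I$ minimally.

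\emph{Step 1: dimensions.} The functors $\cF$, $\cZ$ and $h_{\rR}$ have the same underlying ring, so each has $\tg^0$ of dimension $b_0$. By definition, $\cZ$ is the fibre of $h_{\rP}\to\Map(\Z[y],-)$. So \eqref{MV} and Lemma \ref{AQ} show that $\tg^i\cZ=0$ for $i\ne0,1$, and give an exact sequence
$$0\to\tg^0\cZ\to k^g\to k^s\to\tg^1\cZ\to0.$$
From this sequence and the one in Lemma \ref{AQ},
\begin{equation}\label{count}
\dim\tg^1\cZ=b_0-g+s=b_1,\qquad\dim\tg^1h_{\rR}=b_0-g+m=b_1-(s-m).
\end{equation}
By Lemma \ref{mazur} we can therefore choose $\eta_{m+1},\dots,\eta_s\in\tg^1\cF$ that span the cokernel of $u$.

\emph{Step 2: a map $\cZ\to\cF$.} Since $\rP_1=k$, the ring $\cK_1$ is a $k$-algebra with $\pi_0=k$ and $\pi_1=ke_1\oplus\dots\oplus ke_s$. By Lemma \ref{bottom} there are maps $\epsilon_i:\cK_1\to k\oplus k[1]$ inducing the coordinate functions on $\pi_1$. We also write $\epsilon_i$ for their composites with $\cK_j\to\cK_1$. The truncation $\cK_j\to\rR_j$ and the maps $\epsilon_{m+1},\dots,\epsilon_s$ define
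$$\beta_j:\cK_j\longrightarrow\cB_j=\rR_j\times_k\underbrace{(k\oplus k[1])\times_k\dots\times_k(k\oplus k[1])}_{s-m}.$$

The map $\beta_j$ is bijective on $\pi_0$, and we claim that it is surjective on $\pi_1$. For $i>m$ write $f_i=\sum_{l\le m}a_{il}f_l$. Then the elements $e_i-\sum_{l\le m}a_{il}e_l$ are Koszul cycles, and they map to the standard basis of $\pi_1\cB_j=k^{s-m}$. This proves the claim, so the fibre of $\beta_j$ is connected. As $\tg^i\cF=0$ for $i\geq2$, Corollary \ref{formal} (i) and (ii) show that
$$\pi_0\cF(\cK_j)\longrightarrow\pi_0\cF(\cB_j)=\pi_0\cF(\rR_j)\times(\tg^1\cF)^{s-m}$$
is a surjection of finite sets.

The preimages of $(u_j,\eta_{m+1},\dots,\eta_s)$ thus form a tower of nonempty finite sets. Choose an element $(\xi_j)$ of its inverse limit. Points of $\cF(\cK_j)$ representing the $\xi_j$, together with a path from the image of each to the previous one, define a map $\phi:\cZ\to\cF$ by Yoneda's lemma. On components, $\phi$ sends $\theta:\cK_j\to\cA$ to $\theta_*\xi_j$.

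\emph{Step 3: $\phi$ is an equivalence.} Since $\xi_j$ lifts $u_j$, the map $\phi$ induces the identity of $\Hom(\rR,\rA)$ for each usual ring $\rA\in\Art_k$. In particular it is bijective on $\tg^0$. The image of $\tg^1\phi$ contains $\eta_i$, as we see by taking $\theta=\epsilon_i$. It also contains the image of $u$, as we see by taking the $\theta$ that factor through $\rR_j$. So $\tg^1\phi$ is surjective, and it is bijective by \eqref{count}. All other tangent groups vanish on both sides, and Corollary \ref{formal} (iii) applies.

Finally, inverse limits are exact on towers of finite abelian groups. So \eqref{piK} gives $\varprojlim\pi_*\cK_j=H_*(f;\rP)$.
\end{proof}

\section{The crystalline deformation functor}\label{sec:galois}

\subsection{Notation and hypotheses}\label{setup}
Let $\mathbf{G}$ be a split semisimple $\Q$-group whose dual group $G$ is adjoint. Let $\delta$ be the rank of $\mathbf{G}$ minus the rank of a maximal compact subgroup of $\mathbf{G}(\mathbb{R})$. Let $S$ be a finite set of primes containing $p$. Let $Y_0$ be the arithmetic manifold for $\mathbf{G}$ with Iwahori level at $S-\{p\}$ and hyperspecial level elsewhere, and define $q$ by $2q+\delta=\dim Y_0$.

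Write $\Gamma_S$ for the Galois group of the largest extension of $\Q$ unramified outside $S\cup\{\infty\}$, and put $\Gamma_p=\Gal(\overline{\Q}_p/\Q_p)$. Let $\fm$ be a maximal ideal of the Hecke algebra of $Y_0$, with associated representation $\rho:\Gamma_S\to G(k)$. Let $\fg$ be the Lie algebra of $G$ over $k$, with the adjoint action of $\Gamma_S$.

From the setting of \cite[Conjecture 6.1, \S 10, \S 13]{GV} we use the following.
\begin{itemize}
\item[(a)] The prime $p$ is odd, and $H^0(\Gamma_p,\fg)=H^2(\Gamma_p,\fg)=0$.
\item[(b)] The crystalline deformations of $\rho|_{\Gamma_p}$ are classified by a quotient $\rR_p^{\crys}$ of its deformation ring. This quotient is a power series ring over $W$, with tangent space $H^1_f\subset H^1(\Gamma_p,\fg)$.
\item[(c)] We have $\dim\fg^{c}-\dim H^1_f=\delta$, where $c$ is a complex conjugation.\footnote{This is how oddness and the Hodge type at $p$ enter in \cite[\S 13.7 and \S 14]{GV}. They give $\dim\fg^c=\dim U+\delta$ and $\dim H^1_f=\dim U$, where $U$ is the unipotent radical of a Borel subgroup of $G$.}
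\end{itemize}
By (a) we have $H^0(\Gamma_S,\fg)=0$. So the deformations of $\rho$ that are crystalline at $p$ are classified by a complete Noetherian local ring $\rR_S$.
\begin{itemize}
\item[(d)] The graded module $H=H_*(Y_0,W)_{\fm}$ is nonzero, finite free over $W$, and concentrated in degrees $[q,q+\delta]$. The ring $\rR_S$ acts on it through the Hecke algebra.
\end{itemize}

\subsection{The functor and its tangent cohomology}
We recall the definition of the functor from \cite[\S\S 5, 9]{GV}. Let $\mathcal{O}_G$ be the coordinate ring of the split $\Z$-form of $G$, and let $G(\cA)$ be the space of all ring maps $\mathcal{O}_G\to\cA$. Let $BG(\cA)$ be the realization of the nerve $[n]\mapsto G^n(\cA)$. Since $G$ is flat, $G^n(\cA)\simeq G(\cA)^n$. Hence $BG(\cA)$ is a connected space with loop space $G(\cA)$ \cite[Proposition 1.5]{Segal}.

For $\Gamma=\Gamma_S$ or $\Gamma_p$, let $\cF_\Gamma(\cA)$ be the space of lifts of $B\rho:B\Gamma\to BG(k)$ to $BG(\cA)$. As usual, this means the colimit over the finite quotients of $\Gamma$ through which $\rho$ factors.\footnote{One may use the \'etale homotopy type of $\Z[1/S]$ in place of $B\Gamma_S$. The proof of Lemma \ref{FGamma} then gives \'etale cohomology, which agrees with the cohomology of $\Gamma_S$ \cite[II.2.9]{Milne}. So the two functors are equivalent, by Corollary \ref{formal} (iii).}

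\begin{Lemma}\label{FGamma}
The functor $\cF_\Gamma$ is formally cohesive, and $\tg^i\cF_\Gamma\cong H^{i+1}(\Gamma,\fg)$. For a usual ring $\rA\in\Art_k$, the space $\cF_\Gamma(\rA)$ is equivalent to the set of deformations of $\rho|_\Gamma$ to $\rA$.
\end{Lemma}

\begin{proof}
The fibre of $G(\cA)\to G(k)$ over $\gamma$ is $G_\gamma(\cA)=\Map(\mathcal{O}_G,\cA)$, where $\mathcal{O}_G$ is augmented by $\gamma$. Since $G$ is smooth, $\tg^iG_\gamma=0$ for $i\neq0$. By Corollary \ref{formal} (ii), the functor $\pi_1BG=\pi_0G$ takes maps surjective on $\pi_0$ to surjections. So for such maps $\cB\to\cD\leftarrow\cC$, the space $BG(\cB)\times_{BG(\cD)}BG(\cC)$ is connected. Its loop space is $G(\cB\times_{\cD}\cC)$, so it is equivalent to $BG(\cB\times_{\cD}\cC)$. It follows that $\cF_\Gamma$ is formally cohesive.

The space $G_1(k\oplus k[n])$ is a $K(\fg,n)$. Its $n$-fold loop space is $G_1(k\oplus k[0])=\fg$, compatibly with conjugation by $G(k)$. Thus $BG(k\oplus k[n])\to BG(k)$ is a fibration with a section, with fibre $K(\fg,n+1)$, and with monodromy the adjoint action. The space of sections of its pullback to $B\Gamma$ has $\pi_l=H^{n+1-l}(\Gamma,\fg)$. This computes $\tg^i\cF_\Gamma$.

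For a usual ring $\rA$ the group $G(\rA)$ is discrete. So $\cF_\Gamma(\rA)$ is the groupoid of continuous lifts $\Gamma\to G(\rA)$ of $\rho$, with morphisms given by conjugation by $G_1(\rA)$. The group $G_1(\rA)$ has a filtration, stable under conjugation by $G(\rA)$, with graded pieces $\fg$. As $H^0(\Gamma,\fg)=0$, all automorphism groups are trivial.
\end{proof}

By the last assertion of the lemma, the universal crystalline deformation determines a map $h_{\rR_p^{\crys}}\to\cF_{\Gamma_p}$, up to contractible choice. The \emph{crystalline deformation functor} is
$$\cF_S=\cF_{\Gamma_S}\times_{\cF_{\Gamma_p}}h_{\rR_p^{\crys}}.$$
The \emph{derived deformation ring} $\cR_S$ is any pro-object that represents it.

\begin{Proposition}\label{tangent}
Assume (a)--(c). Then $\cF_S$ is formally cohesive, with underlying ring $\rR_S$. Its tangent cohomology is finite, vanishes outside degrees $0$ and $1$, and satisfies
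$$\dim\tg^0\cF_S-\dim\tg^1\cF_S=-\delta.$$
\end{Proposition}

\begin{proof}
The three functors in the fibre product are formally cohesive. On usual rings all three take discrete values, so the fibre product there is the set of crystalline deformations. This proves the first assertion.

By Lemma \ref{AQ}, the only tangent cohomology of $h_{\rR_p^{\crys}}$ is $H^1_f$, in degree $0$. By (a), $H^i(\Gamma_p,\fg)=0$ for $i\neq1$. The groups $H^i(\Gamma_S,\fg)$ are finite. They vanish for $i=0$, and also for $i\geq3$ because $p$ is odd \cite[I.4.10, I.4.15]{Milne}. So \eqref{MV} shows that $\tg^i\cF_S=0$ for $i\neq0,1$, and gives an exact sequence
$$0\to\tg^0\cF_S\to H^1(\Gamma_S,\fg)\oplus H^1_f\to H^1(\Gamma_p,\fg)\to\tg^1\cF_S\to H^2(\Gamma_S,\fg)\to0.$$
Tate's local and global Euler characteristic formulas \cite[I.2.8, I.5.1]{Milne} read
\begin{gather*}
\dim H^1(\Gamma_p,\fg)=\dim\fg,\\
\dim H^1(\Gamma_S,\fg)-\dim H^2(\Gamma_S,\fg)=\dim\fg-\dim\fg^c.
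\end{gather*}
Hence $\dim\tg^0\cF_S-\dim\tg^1\cF_S=\dim H^1_f-\dim\fg^c=-\delta$.
\end{proof}

\section{The patched rings, after Calegari--Geraghty}\label{sec:TW}

The results of this section are due to Calegari and Geraghty \cite{CG}; see also Hansen \cite{Hansen} and Khare--Thorne \cite{KT}. All rings here are usual rings. We assume (d), and for an integer $s\geq\delta$ we put
$$\rS_\infty=W[[X_1,\dots,X_s]],\qquad\rR_\infty=W[[x_1,\dots,x_{s-\delta}]].$$
We write $(X)$ for the ideal generated by the $X_i$, and identify $W$ with $\rS_\infty/(X)$. The letter $\mathbf{D}$ denotes a derived category.

\begin{Definition}\label{datum}
A \emph{patching datum} consists of:
\begin{itemize}
\item[-] local $W$-algebra maps $\iota:\rS_\infty\to\rR_\infty$ and $\psi:\rR_\infty\to\rR_S$, with $\psi$ surjective and $\psi\iota(X_i)=0$ for all $i$;
\item[-] a bounded complex $C_\infty$ of finite free $\rS_\infty$-modules, with an $\rS_\infty$-algebra map $\rR_\infty\to\End_{\mathbf{D}(\rS_\infty)}(C_\infty)$;
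\item[-] an isomorphism $H_*(C_\infty\otimes_{\rS_\infty}W)\cong H$ of graded $\rR_\infty$-modules, where $\rR_\infty$ acts on $H$ through $\psi$.
\end{itemize}
\end{Definition}

The rings named in \cite[Theorem 14.1]{GV} come with such a datum, namely items (a) and (d) in the list of \cite[Theorem 13.1]{GV}. We shall prove the main theorem for every patching datum. First we recall where one comes from.

\subsection{Passage to the limit}\label{limit}
Let $\mathfrak{b}_n=(p^n,(1+X_i)^{p^n}-1)\subset\rS_\infty$ and $\rS_n=\rS_\infty/\mathfrak{b}_n$. The arithmetic input to the Taylor--Wiles method consists of the following objects, for a fixed $s$ and every $n\geq1$.
\begin{itemize}
\item[(TW1)] A complete local $\rS_\infty$-algebra $\rR_{Q_n}$ with $\rR_{Q_n}/(X)=\rR_S$, which as a $W$-algebra is a quotient of $\rR_\infty$.
\item[(TW2)] A perfect complex $C_n$ of $\rS_n$-modules, an $\rS_\infty$-algebra map $\rR_{Q_n}\to\End_{\mathbf{D}(\rS_n)}(C_n)$, and an $\rR_{Q_n}$-equivariant isomorphism $C_n\Lotimes_{\rS_n}W/p^n\cong H/p^n$ in $\mathbf{D}(W/p^n)$. Here $H/p^n$ has zero differential.
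\end{itemize}
The ring $\rR_{Q_n}$ is the crystalline deformation ring allowing ramification at a set $Q_n$ of Taylor--Wiles primes. The complex $C_n$ is the localized chain complex of the corresponding covering of $Y_0$. For the construction see \cite[\S 6]{KT} for $\GL_n$, and \cite[\S\S 6--7]{V} for split groups; there is a summary in \cite[\S 1]{Cai}. It uses the conjectural Galois representations with local-global compatibility, together with the big image and minimal level hypotheses of \cite{GV}. We take this input as given.

\begin{Lemma}\label{patch}
Objects as in (TW1) and (TW2) give rise to a patching datum.
\end{Lemma}

\begin{proof}
Let $C_\infty$ be the graded module $H\otimes_W\rS_\infty$. Fix $n$, and take $C_n$ to be a minimal complex of free modules. The isomorphism in (TW2) is then a homotopy equivalence of minimal complexes, hence an isomorphism of complexes. By lifting bases we identify $C_n$ with $C_\infty/\mathfrak{b}_n$ as a graded module.

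Choose a surjection $\rR_\infty\to\rR_{Q_n}$. Let $\psi$ be its composite with $\rR_{Q_n}\to\rR_S$, and let $f_i\in\rR_\infty$ lift the image of $X_i$. Let $d\in\End(C_\infty)$ lift the differential of $C_n$, and let $a_l\in\End(C_\infty)$ lift a chain map representing the action of $x_l$. All lifts are taken homogeneous. Then
\begin{equation}\label{rel1}
\psi(f_i)=0,\qquad d\equiv0\ \text{ and }\ a_l\equiv\psi(x_l)\pmod{(p^n,X)}.
\end{equation}
In particular $a_l^N$ vanishes modulo the maximal ideal of $\rS_\infty$, where $N$ is the rank of $H$. So for $f\in\rR_\infty$ we can define $f(a)$ by substituting the $a_l$ into ordered monomials. The series converges uniformly in $(f,a)$. For suitable endomorphisms $\sigma_{ll'},\sigma_i$ of degree $1$ we have, modulo $\mathfrak{b}_n$,
\begin{equation}\label{rel2}
\begin{gathered}
d^2=0,\qquad da_l=a_ld,\\
a_la_{l'}-a_{l'}a_l=d\sigma_{ll'}+\sigma_{ll'}d,\qquad f_i(a)-X_i=d\sigma_i+\sigma_id.
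\end{gathered}
\end{equation}

As $n$ varies, the tuples $(\psi(x_l),f_i,d,a_l,\sigma_{ll'},\sigma_i)$ lie in a fixed compact metrizable space. Take the limit of a convergent subsequence. The limit satisfies \eqref{rel1} with the congruences taken modulo $(X)$, and it satisfies \eqref{rel2} exactly. The limit $\psi$ is surjective, since it agrees with a surjection modulo the square of the maximal ideal of $\rR_S$.

Put $\iota(X_i)=f_i$. By \eqref{rel2}, $f\mapsto f(a)$ is an $\rS_\infty$-algebra map from $\rR_\infty$ to the ring of homotopy classes of endomorphisms of $(C_\infty,d)$. By \eqref{rel1}, $C_\infty/(X)=H$ with the required action.
\end{proof}

\subsection{Freeness}

\begin{Proposition}[Calegari--Geraghty, Hansen]\label{CG}
For any patching datum, $\psi$ induces an isomorphism
$$\rR_\infty/(\iota(X_1),\dots,\iota(X_s))\cong\rR_S.$$
The action of this ring on $H$ extends to a graded action of $\Tor_*^{\rS_\infty}(\rR_\infty,W)$, for which $H$ is free on generators of degree $q$.
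\end{Proposition}

\begin{proof}
Take $C_\infty$ minimal. By (d) it is nonzero and lies in degrees $[q,q+\delta]$. Let $i$ be largest with $M=H_i(C_\infty)\neq0$. The part of $C_\infty$ in degrees $\geq i$ is a free resolution of a module $M'\supset M$, of length at most $q+\delta-i$. The Auslander--Buchsbaum formula gives
$$\operatorname{depth}_{\rS_\infty}M'\ \geq\ \dim\rS_\infty-(q+\delta-i)\ =\ \dim\rR_\infty+(i-q).$$
The depth of $M'$ is at most the dimension of its nonzero submodule $M$ \cite[Theorem 17.2]{Matsumura}. That dimension is at most $\dim\rR_\infty$, because the image of $\rR_\infty$ in $\End_{\rS_\infty}(M)$ is a finite extension of the image of $\rS_\infty$.

Hence $i=q$. So $C_\infty$ is a resolution of $M=M'$ placed in degree $q$, and $M$ has depth $\dim\rR_\infty$ over $\rS_\infty$. The map $\iota$ takes $M$-regular sequences to $M$-regular sequences. By the Auslander--Buchsbaum formula over $\rR_\infty$, the module $M$ is free over $\rR_\infty$. Therefore
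$$H_{q+*}\cong\Tor_*^{\rS_\infty}(M,W)=M\otimes_{\rR_\infty}\Tor_*^{\rS_\infty}(\rR_\infty,W)$$
is free over the $\Tor$-algebra. In particular $\rR_\infty/(\iota(X_1),\dots,\iota(X_s))$ acts faithfully on $H_q$. It acts through its quotient $\rR_S$, so the two rings are equal.
\end{proof}

\section{Computation of $\pi_*\cR_S$}\label{sec:main}

\begin{theorem}\label{main}
Assume (a)--(d) of \S\ref{setup}, and fix any patching datum. Then $\cF_S$ is represented by a pro-object $\cR_S$, and there is an isomorphism of graded $\rR_S$-algebras
$$\pi_*\cR_S\cong\Tor_*^{\rS_\infty}(\rR_\infty,W).$$
Moreover:
\begin{itemize}
\item[(i)] the action of $\rR_S$ on $H_*(Y_0,W)_{\fm}$ extends to a graded action of $\pi_*\cR_S$, for which the homology is free on generators of degree $q$;
\item[(ii)] $\pi_j\cR_S\neq0$ if and only if $0\le j\le\delta$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $f_i=\iota(X_i)$. By Proposition \ref{CG},
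$$\rR_S=W[[x_1,\dots,x_{s-\delta}]]/(f_1,\dots,f_s).$$
The number of generators minus the number of relations is $-\delta$. So, by Proposition \ref{tangent}, Theorem \ref{koszul} applies to $\cF_S$ and this presentation. It shows that $\cF_S$ is pro-representable, with
$$\pi_*\cR_S\cong H_*(f;\rR_\infty).$$
The Koszul complex on the $X_i$ is a differential graded algebra resolution of $W$ over $\rS_\infty$. Hence the right side is the graded ring $\Tor_*^{\rS_\infty}(\rR_\infty,W)$. This proves the isomorphism, and (i) now follows from Proposition \ref{CG}.

For (ii), note that $\rR_S$ acts faithfully on the nonzero finite free $W$-module $H_q$, so $\dim\rR_S=1$. The ideal $(f_1,\dots,f_s)$ of the regular ring $\rR_\infty$ therefore has height, and so grade, equal to $s-\delta$. Over a Noetherian local ring, the Koszul homology of $s$ elements generating a proper ideal of grade $r$ is nonzero exactly in degrees $0,\dots,s-r$ \cite[Theorems 17.4 and 17.6]{Eisenbud}. Here $s-r=\delta$.
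\end{proof}

\begin{Remark}
The argument computes $\pi_*\cR_S$ from $\rR_S$ under (a)--(c) alone, with no automorphic input. Write $\rR_S=\rP/I$ with $\rP=W[[x_1,\dots,x_g]]$, and let $f_1,\dots,f_m$ generate $I$ minimally. Lemmas \ref{AQ} and \ref{mazur} and Proposition \ref{tangent} give $m\le g+\delta$. After adding $g+\delta-m$ relations equal to zero, Theorem \ref{koszul} yields
$$\pi_*\cR_S\cong H_*(f_1,\dots,f_m;\rP)\otimes_W\wedge^*W^{g+\delta-m}.$$
For example, if $\rR_S$ is a complete intersection of dimension $1$, then $\pi_*\cR_S$ is an exterior algebra over $\rR_S$ on $\delta$ generators.
\end{Remark}

\begin{Remark}
Like \cite[Theorem 14.1]{GV}, Theorem \ref{main} asserts that an isomorphism exists and does not single one out. When $\rR_S=W$, Galatius and Venkatesh prove separately that the action they construct is compatible with the derived Hecke algebra, and so is independent of choices \cite[Theorem 15.2]{GV}. We do not reprove that result. In that case both rings are exterior algebras on $W^\delta$, so their isomorphism and ours differ by an element of $\GL_\delta(W)$.
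\end{Remark}

\end{document}
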